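\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\begin{frontmatter}

\title{Highly connected Poincar\'e complexes of dimension $4k-1$ and connected sums of $S^{2k-1}$-fibrations over $S^{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the $(2k-2)$-connected Poincar\'e complexes of dimension $4k-1$ are classified up to orientation preserving homotopy equivalence, for every $k\geq 2$ and with no restriction on the homology. A complete system of invariants is constructed and its range is determined. As an application, we characterize the complexes equivalent to connected sums of total spaces of $S^{2k-1}$-fibrations over $S^{2k}$, which extends the criterion of Zhu and Pan from cyclic to arbitrary homology. For $k\neq 2,4$ we also obtain a closed formula for the number of homotopy types of total spaces with a given Euler number.
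\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Sphere bundles over spheres supply many of the basic examples in the topology of manifolds, among them Milnor's exotic $7$-spheres \cite{Milnor}. The homotopy theory of their total spaces goes back to James and Whitehead \cite{JW}. Sasao \cite{Sasao74} carried it over to spherical fibrations, leaving aside the $S^{2k-1}$-fibrations over $S^{2k}$ without a section. In that case the total space is a complex $P^{2k}(n)\cup_f e^{4k-1}$, where $P^{2k}(n)$ is the mod $n$ Moore space and $n$ is the Euler number.

Kitchloo and Shankar \cite{KS} determined which of these complexes are total spaces when $k=2,4$, and Crowley and Escher \cite{CE} classified the total spaces when $k=2$. Recently Zhu and Pan \cite[Theorem 1.1]{ZP1} solved the recognition problem for all $k\geq 2$. For $k\neq 2,4$ they also classified the total spaces by the stable class of $f$, and in \cite{ZP2} they listed the homotopy types for $k\leq 6$.

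These total spaces are the simplest $(2k-2)$-connected Poincar\'e complexes of dimension $4k-1$. Smooth manifolds of this kind were classified, up to adding homotopy spheres, by Wall \cite{Wall} and, in dimensions $7$ and $15$, by Crowley \cite{Crowley}. The homotopy types of $2$-connected $7$-manifolds are determined in \cite[Chapter 6]{Crowley}. Much less is known for Poincar\'e complexes. Beben and Wu \cite{BW} record the classification of highly connected odd-dimensional Poincar\'e complexes as an open problem. Their paper and that of Huang and Theriault \cite{HT} study the loop spaces instead, while Grbi\'c and Vu\v{c}i\'c \cite{GV} treat torsion-free homology. Thus the two problems considered in \cite{ZP1} have the following general form:
\begin{enumerate}
\item[(i)] Decide which $(2k-2)$-connected Poincar\'e complexes of dimension $4k-1$ are connected sums of total spaces of $S^{2k-1}$-fibrations over $S^{2k}$;
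\item[(ii)] Classify all $(2k-2)$-connected Poincar\'e complexes of dimension $4k-1$ up to homotopy.
\end{enumerate}
We solve both problems for all $k\geq 2$.

To state the results we fix some notation. Throughout, $m=2k-1\geq 3$, and a \emph{Poincar\'e complex} means an oriented $(m-1)$-connected finite Poincar\'e complex of dimension $2m+1$. Maps are identified with their homotopy classes, and composition is written by juxtaposition. We write $\pi^s_j$ for the stable stems, $\eta$ for the Hopf element and $\iota_j$ for the identity of $S^j$.

For a finitely generated abelian group $H$ with torsion subgroup $T$, put $H^\vee=\Hom(H,\QZ)$. We regard $\Hom(H,\Z_N)$ as the $N$-torsion subgroup of $H^\vee$. A \emph{linking form} is a nonsingular symmetric bilinear form $b:T\times T\to\QZ$. It associates to $x\in H^\vee$ the element $\hat x\in T$ with $b(\hat x,z)=x(z)$ for all $z\in T$. A function $q$ \emph{refines} a bilinear form $b$ if $q(x+y)-q(x)-q(y)=b(x,y)$.

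For $k\neq 2,4$ the suspension $\Sigma:\pi_{2m-1}(S^m)\to\pi^s_{m-1}$ is onto with kernel $\Z_2\{[\iota_m,\iota_m]\}$. Fix a homomorphism $\chi:\pi_{2m-1}(S^m)\to\QZ$ with $\chi([\iota_m,\iota_m])=1/2$, and define
\[
\kappa:\pi^s_{m-1}\to\QZ,\qquad \kappa(\Sigma\gamma)=2\chi(\gamma).
\]
If $[\iota_m,\iota_m]$ is not divisible by $2$, we choose $\chi$ of order $2$, so that $\kappa=0$. By \cite{Gilmore} this is the case whenever $k$ is not a power of $2$.

A \emph{$k$-system} consists of a finitely generated abelian group $H$, a linking form $b$ on $T$, a homomorphism $\theta:H\to\pi^s_{m-1}$, and the following further data.
\begin{itemize}
\item For $k\neq 2,4$: a refinement $q:T\to\QZ$ of $b$ with $q(z)-q(-z)=\kappa\theta(z)$, and an element $\alpha\in (H\otimes\pi^s_m)/R_\theta$, where
\[
R_\theta=\begin{cases}
\langle\, x\otimes\eta\theta(y)+y\otimes\eta\theta(x)\mid x,y\in H\,\rangle, & k\text{ odd};\\
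\langle\, x\otimes\eta\theta(x)\mid x\in H\,\rangle, & k\text{ even}.
\end{cases}
\]
\item For $k=2,4$: a refinement $q:\Hom(H,\Z_N)\to\QZ$ of the form $(x,y)\mapsto b(\hat x,\hat y)$, where
\[
N=\begin{cases}
12, & k=2,\ \theta=0;\\
6, & k=2,\ \theta\neq 0;\\
120, & k=4.
\end{cases}
\]
\end{itemize}
An isomorphism of $k$-systems is an isomorphism of groups preserving all the data.

Every Poincar\'e complex has the form $X=L\cup_f e^{2m+1}$, where $L$ is a wedge of spheres and Moore spaces with cells in dimensions $m$ and $m+1$. We attach to it a $k$-system $\mathcal S(X)$. Here $H=H_m(X)$ and $b$ is the usual linking form. The homomorphism $\theta$ sends the Poincar\'e dual of $y\in H^{m+1}(X)=[L,S^{m+1}]$ to $yf\in\pi_{2m}(S^{m+1})=\pi^s_{m-1}$. The invariants $q$ and $\alpha$ are defined in Sections \ref{sec:q} and \ref{sec:alpha}, using auxiliary choices that are made once for each $k$. When $\theta=0$, the element $\alpha$ is just $\Sigma^\infty f$.

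\begin{theorem}\label{thm:class}
Let $k\geq 2$. Every $k$-system is isomorphic to $\mathcal S(X)$ for some Poincar\'e complex $X$. For Poincar\'e complexes $X$ and $X'$, an isomorphism $H_m(X)\to H_m(X')$ is induced by an orientation preserving homotopy equivalence if and only if it is an isomorphism $\mathcal S(X)\to\mathcal S(X')$.

In particular, $X\mapsto\mathcal S(X)$ is a bijection from oriented homotopy types to isomorphism classes of $k$-systems.
\end{theorem}

Call a cyclic subgroup of $T$ of order $n\geq 2$ \emph{standard} if it has a generator $z$ such that
\begin{itemize}
\item $b(z,z)=\pm 1/n$, when $k=2,4$;
\item $2\mid n$ and $q(z)=\pm 1/(2n)$, when $k\neq 2,4$.
\end{itemize}

\begin{theorem}\label{thm:fibration}
Let $k\geq 2$ and let $X$ be a Poincar\'e complex with $H\neq 0$.
\begin{enumerate}
\item[(i)] $X$ is homotopy equivalent to a connected sum of total spaces of $S^{2k-1}$-fibrations over $S^{2k}$ if and only if $\theta=0$ and $T$ is an orthogonal direct sum (possibly empty) of standard subgroups.
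\item[(ii)] $X$ is homotopy equivalent to a single total space if and only if $\theta=0$ and $H$ is infinite cyclic or standard.
\end{enumerate}
\end{theorem}

For finite $H$, part (ii) is the criterion of Zhu and Pan, in the form \cite[Theorem 4.3]{ZP1}. Let $G_k^n$ be the number of homotopy types of total spaces of $S^{2k-1}$-fibrations over $S^{2k}$ with Euler number $n$.

\begin{corollary}\label{cor:count}
For $k\neq 2,4$ and even $n\geq 2$,
\[
G_k^n=\prod_{p^r\| n}\frac{|\pi^s_{2k-1}\otimes\Z_{p^r}|+|\pi^s_{2k-1}\otimes\Z_{(2,p)}|}{2},
\]
where the product runs over the prime powers exactly dividing $n$, and $(2,p)$ is the greatest common divisor.
\end{corollary}

For $k=3,5,6$ this agrees with the lists in \cite{ZP2}. The classification by stable attaching maps in \cite[Theorem 1.6]{ZP1} does not extend to all Poincar\'e complexes, even if $b$ and $q$ are also prescribed; see Remark \ref{rem:example}. We do not treat dimension $4k+1$, which is the other half of the problem in \cite{BW}.

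Several ingredients come from earlier work. The maps $\mu$ and $\lambda$ of Section \ref{sec:ext} are those of \cite{KS,ZP1}. Quadratic linking forms were used for manifolds by Wall \cite{Wall}, and their inhomogeneous version for $k=2,4$ is due to Crowley \cite{Crowley}, whose homotopy classification in dimension $7$ corresponds to the case $k=2$, $\theta=0$. Defining a quadratic function by a character of the homotopy group of a test space is an idea of Brown \cite{Brown}. The main difficulty here is the case $\theta\neq 0$. Self-equivalences of $L$ that are trivial on homology then change the Whitehead product terms of $f$ and its stable class at the same time. The invariant $\alpha$ is built so that these two changes cancel.

The rest of the paper is arranged in the following way. Section \ref{sec:wedge} collects the homotopy theory of the skeleton $L$, and Section \ref{sec:ext} treats a single Moore space. Section \ref{sec:q} defines $q$ and proves Theorem \ref{thm:class} for $k=2,4$. Section \ref{sec:alpha} defines $\alpha$ and proves it for the other $k$. Theorem \ref{thm:fibration} and Corollary \ref{cor:count} are proved in Section \ref{sec:fib}.

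\section{Homotopy of wedges of spheres and Moore spaces}
\label{sec:wedge}

Put $\Gamma=\pi_{2m}(S^m)$ and $\omega=[\iota_m,\eta_m]=[\iota_m,\iota_m]\eta_{2m-1}\in\Gamma$, and let $h$ denote the Hopf invariant. Recall that $h(\pi_{2m+1}(S^{m+1}))$ is $\Z$ for $k=2,4$ and $2\Z$ otherwise. Since $m$ is odd, $\Gamma$ and $\pi_{2m-1}(S^m)$ are finite, and the latter consists of suspensions.

For $k=2,4$ put $N_0=12,120$ respectively. By \cite{Toda} we may write $\Gamma=\Z_{N_0}\{\gamma_0\}$ and $\pi^s_m=\Z_{2N_0}$ with $\Sigma^\infty\gamma_0=2$. Moreover $\omega=0$, $\pi_{2m-1}(S^m)\cong\pi^s_{m-1}\cong\Z_2$ is generated by $\eta^2$ or $\nu^2$ respectively, and
\begin{equation}\label{eq:toda}
\eta_3^3=6\gamma_0,\qquad \eta_7\nu_8^2=0,\qquad h(\sigma)\equiv\Sigma^\infty\sigma\pmod 2
\end{equation}
for $\sigma\in\pi_{2m+1}(S^{m+1})$.

\begin{lemma}\label{lem:sphere}
Let $k\neq 2,4$. Every element of $\Gamma$ is a suspension, and $\omega\neq 0$ if and only if $k$ is odd. There is a decomposition $\Gamma=\Gamma_0\oplus\langle\omega\rangle$ such that $\Sigma^\infty:\Gamma_0\to\pi^s_m$ is an isomorphism and $\eta_m\pi_{2m}(S^{m+1})\subset\Gamma_0$.
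\end{lemma}
\begin{proof}
We use the known fact that $[\iota_j,\eta_j]=0$ if and only if $j\equiv 3\pmod 4$ or $j=2,6$ (see \cite{Mahowald,GM}). It gives the assertion about $\omega$. It also gives $[\iota_{m-1},\eta_{m-1}]\neq 0$, so $\Sigma:\pi_{2m-1}(S^{m-1})\to\Gamma$ is onto by the EHP sequence. As there is no element of Hopf invariant one, $\pi_{2m+1}(S^{m+1})=\Sigma\Gamma\oplus\Z\{[\iota_{m+1},\iota_{m+1}]\}$. Hence $\Sigma^\infty:\Gamma\to\pi^s_m$ is onto with kernel $\langle\omega\rangle$. For even $k$ take $\Gamma_0=\Gamma$.

Let $k$ be odd, so that $m\equiv 1\pmod 4$ and $m\geq 5$. The kernel of $\Sigma:\pi_{2m-1}(S^{m-1})\to\Gamma$ is generated by $[\iota_{m-1},\iota_{m-1}]\eta^2$, whose Hopf invariant is $2\eta^2=0$. So there is a homomorphism
\[
h':\Gamma\to\pi_{2m-1}(S^{2m-3})=\Z_2\{\eta^2\},\qquad h'(\Sigma\gamma)=h(\gamma),
\]
and it vanishes on double suspensions.

The maximal number of independent vector fields on $S^m$ is one. By James \cite{James}, $[\iota_m,\iota_m]$ is therefore a suspension $\Sigma\tau$ but not a double suspension. Thus $h(\tau)=\eta$ and $h'(\omega)=h(\tau\eta)\neq 0$. Take $\Gamma_0=\Ker h'$. Every $\sigma\in\pi_{2m}(S^{m+1})$ is a double suspension, and so is $\eta_m$. Hence $\eta_m\sigma\in\Gamma_0$.
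\end{proof}

From now on $L$ and $L'$ denote finite wedges of copies of $S^m$, $S^{m+1}$ and $P^{m+1}(n)$. All maps between such spaces are suspensions and are in the stable range. We identify $\pi_m(L)=H_m(L)$ and $[L,S^{m+1}]=H^{m+1}(L)$.

Let $M$ be a Moore space with $H_m(M)=A$. Then $\pi_{m+1}(M)=A\otimes\Z_2\{\eta\}$, and obstruction theory gives the following fact.
\begin{itemize}
\item[$(\ast)$] Every homomorphism $H_m(L)\to A$ is induced by a map $L\to M$. Two such maps differ by a sum of maps $a\eta_m y$ with $a\in A$ and $y\in H^{m+1}(L)$.
\end{itemize}

For $f\in\pi_{2m}(L)$ let $X_f=L\cup_f e^{2m+1}$, oriented by the top cell. By cellular approximation and the relative Hurewicz theorem, an isomorphism $\phi:H_m(L)\to H_m(L')$ is induced by an orientation preserving equivalence $X_f\to X_{f'}$ if and only if it is induced by an equivalence $g:L\to L'$ with $gf=f'$. The connected sum is $X_f\# X_{f'}=(L\vee L')\cup_{f+f'}e^{2m+1}$.

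Since $2m<3m-2$, the Hilton--Milnor theorem gives
\begin{equation}\label{eq:HM}
\pi_{2m}(L\vee L')=\pi_{2m}(L)\oplus\pi_{2m}(L')\oplus\pi^s_{2m+1}(L\wedge L'),
\end{equation}
where the last summand is included by the Whitehead product. It lies in Whitehead's exact sequence
\begin{multline}\label{eq:Wh}
H_{2m+2}(L\wedge L')\to H_m(L)\otimes H_m(L')\otimes\Z_2\\
\to\pi^s_{2m+1}(L\wedge L')\to H_{2m+1}(L\wedge L')\to 0,
\end{multline}
and the image of $x\otimes y$ corresponds to $[x,y]\eta$ in \eqref{eq:HM}.

Let $\Delta f\in\pi^s_{2m+1}(L\wedge L)$ be the third component of the composite of $f$ with the comultiplication $L\to L\vee L$. Let $W:\pi^s_{2m+1}(L'\wedge L')\to\pi_{2m}(L')$ be the Whitehead product followed by the folding map. For $g,g':L\to L'$ we have
\begin{equation}\label{eq:distr}
(g+g')f=gf+g'f+W\big((g\wedge g')\Delta f\big).
\end{equation}
Define homomorphisms
\begin{align*}
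D_f&:H^{m+1}(L)\to\pi^s_{2m+1}(L\wedge S^{m+1})=H_m(L), & D_f(y)&=(1\wedge y)\Delta f,\\
\Theta_f&:H^{m+1}(L)\to\pi^s_{m-1}, & \Theta_f(y)&=yf.
\end{align*}
For $x,y\in H_m(L)^\vee=H^m(L;\QZ)$ put $b_f(x,y)=x(D_f\beta y)$, where $\beta$ is the Bockstein. All these are additive in $f$ and natural in $L$.

By \cite[\S 5]{BS}, the reduced diagonal of $X_f$ factors through $\pm\Delta f$. Hence, up to signs depending only on $m$,
\[
D_f(y)=\pm y\cap[X_f]=\pm(y\wedge 1)\Delta f,\qquad b_f(x,y)=\pm\langle x\cup\beta y,[X_f]\rangle .
\]
The form $b_f$ is symmetric because $m$ is odd. The other cap product $H^m(L)\to H_{m+1}(L)$ is, up to sign, the transpose of $D_f$ modulo torsion. So $X_f$ is a Poincar\'e complex if and only if $D_f$ is bijective. In that case $b$ and $\theta$ are given by
\[
\hat x=D_f\beta x,\qquad b(\hat x,\hat y)=b_f(x,y),\qquad \theta D_f=\Theta_f .
\]

Let $I(L)\subset\pi_{2m}(L)$ be generated by the elements $x\gamma$ and $[x,y]\eta$ with $x,y\in H_m(L)$ and $\gamma\in\Gamma$. These factor through the $m$-skeleton, so $D_v=0$ and $\Theta_v=0$ for $v\in I(L)$. For $g:L\to L'$, $a\in H_m(L')$ and $y\in H^{m+1}(L)$, formula \eqref{eq:distr} gives
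\begin{equation}\label{eq:shear}
(g+a\eta_m y)f=gf+a\eta_m\Theta_f(y)+[g_*D_f(y),a]\eta .
\end{equation}

\begin{lemma}\label{lem:shear}
Let $X_f$ be a Poincar\'e complex, and let $I_\theta\subset I(L)$ be generated by the elements
\[
x\eta_m\theta(z)+[z,x]\eta,\qquad x,z\in H .
\]
For $v\in I_\theta$ there is an orientation preserving equivalence $X_f\to X_{f+v}$ inducing the identity of $H$.
\end{lemma}
\begin{proof}
Choose $y$ with $D_f(y)=z$. By \eqref{eq:shear}, the self-equivalence $1+x\eta_m y$ of $L$ adds the displayed generator to $f$. This does not change $D_f$ or $\Theta_f$, so the step can be repeated. The generators have order at most $2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:align}
Let $X_f$ and $X_{f'}$ be Poincar\'e complexes, and let $\phi:H\to H'$ be an isomorphism preserving $b$ and $\theta$. There is an equivalence $g:L\to L'$ inducing $\phi$ with $D_{gf}=D_{f'}$ and $\Theta_{gf}=\Theta_{f'}$.
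\end{lemma}
\begin{proof}
Put $\psi=D_f^{-1}\phi^{-1}D_{f'}:H^{m+1}(L')\to H^{m+1}(L)$. Since $\phi$ preserves $b$, we have $\psi(\beta x)=\beta(x\phi)$ for $x\in (H')^\vee$.

Write $L'=M'\vee\bigvee_j S^{m+1}$, where $M'$ is a Moore space for $H'$. Let $u_j$ and $y_j$ be the inclusion of and the projection to the $j$-th sphere. Choose $g_0:L\to M'$ inducing $\phi$, and put $g=g_0+\sum_j u_j\psi(y_j)$. Then $g$ induces $\phi$, and $g^*$ agrees with $\psi$ on the $y_j$ and on the image of $\beta$. These generate $H^{m+1}(L')$, so $g^*=\psi$. Thus $g$ is a cohomology isomorphism, hence an equivalence. Finally $D_{gf}=\phi D_f\psi=D_{f'}$ and $\Theta_{gf}=\theta D_f\psi=\theta' D_{f'}=\Theta_{f'}$.
\end{proof}

\begin{lemma}\label{lem:cross}
Suppose that $v\in\pi_{2m}(L)$ has $D_v=0$ and $\Theta_v=0$, and that its projection to each wedge summand $P^{m+1}(n)$ lies in $I(P^{m+1}(n))$. Then $v\in I(L)$.
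\end{lemma}
\begin{proof}
Write $L=\bigvee L_i$, with the copies of $S^m$ first and the copies of $S^{m+1}$ last, and decompose $v$ by \eqref{eq:HM}. The components in $\pi_{2m}(L_i)$ lie in $I(L)$, since those for $L_i=S^{m+1}$ vanish.

For $i<j$, the component $v_{ij}\in\pi^s_{2m+1}(L_i\wedge L_j)$ is the projection of $\Delta v$. If $L_i=S^{m+1}$ or $L_j=S^m$, then $H_{2m+1}(L_i\wedge L_j)=0$. Otherwise let $y_j$ generate $H^{m+1}(L_j)$. The map
\begin{equation}\label{eq:inj}
(1\wedge y_j)_*:H_{2m+1}(L_i\wedge L_j)\to H_m(L_i)
\end{equation}
is injective because $H_{m+1}(L_i)=0$, and it kills the Hurewicz image of $v_{ij}$ because $D_v=0$. In all cases $v_{ij}$ has trivial Hurewicz image, so it lies in $I(L)$ by \eqref{eq:Wh}.
\end{proof}

\section{A lemma for extensions over the top cell}
\label{sec:ext}

Let $P=P^{m+1}(n)$, with inclusion $i:S^m\to P$ and pinch map $p:P\to S^{m+1}$. Let $x_n\in H^m(P;\QZ)$ take the value $1/n$ on $i$. We fix the sign of $\beta$ so that $\beta x_n=p$. As in \cite{ZP1}, put
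\[
K_k^n=\Ker\big(p_*:\pi_{2m}(P)\to\pi^s_{m-1}\big).
\]

Let $B=P\cup CS^m\simeq S^{m+1}$. The inclusion $P\subset B$ represents $p$, and $B\to B/P=S^{m+1}$ is the degree $n$ map $[n]$. Put $E_n=\pi_{2m+1}(B,P)$. There is an exact sequence
\[
\pi_{2m+1}(S^{m+1})\xrightarrow{\ j\ }E_n\xrightarrow{\ \partial\ }K_k^n\to 0 .
\]
An element $\rho\in E_n$ with $\partial\rho=f$ determines an extension $\bar\rho:X_f\to B$ of $p$, and every extension arises in this way.

Collapsing $P$ gives a homomorphism $\mu:E_n\to\pi_{2m+1}(S^{m+1})$. The inclusion of $(CS^m,S^m)$ gives a homomorphism $\zeta:\Gamma\to E_n$. They satisfy
\[
\mu j=[n]_*,\qquad \partial\zeta=i_*,\qquad \mu\zeta=\pm\Sigma .
\]
A cellular map $g:P^{m+1}(n)\to P^{m+1}(n')$ of degree $a$ on the bottom cell induces $g_*:E_n\to E_{n'}$, and
\begin{equation}\label{eq:nat}
\mu g_*=[a]_*\mu,\qquad h\mu g_*=a^2h\mu,\qquad \Sigma^\infty\mu g_*=a\Sigma^\infty\mu .
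\end{equation}

Parts (i)--(iv) below are essentially contained in \cite[Sections 3 and 4]{ZP1}, and (v) is a known fact recalled in \cite[Section 1]{ZP1}. We give a short direct proof.

\begin{lemma}\label{lem:ext}
Let $n\geq 2$, $\rho\in E_n$ and $f=\partial\rho$.
\begin{enumerate}
\item[(i)] $\lambda(\rho):=h(\mu(\rho))/n$ is an integer, and $b_f(x_n,x_n)=\lambda(\rho)/n$.
\item[(ii)] The homotopy fibre of $\bar\rho$ is equivalent to $S^m$ if and only if $\lambda(\rho)=\pm 1$.
\item[(iii)] The image of $\lambda$ is $\Z$ if $k=2,4$ or $2\mid n$, and is $2\Z$ otherwise.
\item[(iv)] $\lambda(j\sigma)=nh(\sigma)$ and $\Ker\lambda=\zeta(\Gamma)$. Consequently $f\in i_*\Gamma$ if and only if $\lambda(\rho)$ is divisible by $n$ for $k=2,4$, or by $2n$ for $k\neq 2,4$.
\item[(v)] For $k\neq 2,4$, the kernel of $i_*:\Gamma\to\pi_{2m}(P)$ is $n\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
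(i) Let $Z$ be the mapping cylinder of $\bar\rho$. Then $Z/X_f$ is equivalent to the mapping cone of $\mu(\rho):X_f/P\to B/P$. The generator $u\in H^{m+1}(Z,X_f)$ restricts to $nv$, where $v$ generates $H^{m+1}(Z)$. So $u^2=n\,u\cup v$, and
\[
\lambda(\rho)=\pm\langle u\cup v,[Z,X_f]\rangle\in\Z .
\]
Also $\delta x_n=\pm u/n$ and $\beta x_n=v|_{X_f}$. Hence $\delta(x_n\cup\beta x_n)=\pm(u\cup v)/n$, and $b_f(x_n,x_n)=\pm\lambda(\rho)/n$. The sign is independent of $n$ and $\rho$, and we normalize $h$ so that it is $+$.

(ii) By the formula just obtained, $\lambda(\rho)=\pm 1$ if and only if
\[
\cup\,u:H^*(Z)\to H^{*+m+1}(Z,X_f)
\]
is an isomorphism. Over a simply connected base, such a Thom isomorphism holds if and only if the fibre is a homology $m$-sphere \cite[\S I.4]{Browder}. Here the fibre is simply connected.

(iii) If $k=2,4$ or $2\mid n$, pulling back the Hopf bundle or the unit tangent bundle of $S^{m+1}$ gives a sphere bundle with Euler number $n$. Its total space has the form $X_f$, and its projection extends $p$ \cite{JW}. So $\lambda$ is onto by (ii).

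In the remaining case $n$ is odd and $h$ takes even values, so $\lambda$ takes even values. The map $P^{m+1}(2n)\to P$ of degree $1$ on the bottom cell sends an element with $\lambda=1$ to one with $\lambda=2$.

(iv) The first formula follows from $h([n]\sigma)=n^2h(\sigma)$. We have $E_n=\pi_{2m}(F)$, where $F$ is the homotopy fibre of $p$. By Gray \cite{Gray},
\[
F\simeq S^m\cup_{\pm n[\iota_m,\iota_m]}e^{2m}\cup e^{3m}\cup\cdots,
\]
and $\zeta$ is induced by the bottom cell. Hence $\Ker\zeta=\langle n\omega\rangle$, and $E_n/\zeta(\Gamma)$ embeds in $\pi_{2m}(F,S^m)=\Z$. The homomorphism $\lambda$ is nonzero and kills $\zeta(\Gamma)$, so it is injective on this quotient. The last assertion follows by changing $\rho$ by an element $j\sigma$.

(v) For $n=1$ the map $\mu$ is an isomorphism, so $j\Sigma=\pm\zeta$. Apply the map $P^{m+1}(1)\to P$ of degree $n$ on the bottom cell. By Lemma \ref{lem:sphere} this gives $j\Sigma\gamma'=\pm\zeta(n\gamma')$ for $\gamma'\in\Gamma$.

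If $i\gamma=0$, then $\zeta\gamma=j\sigma$ for some $\sigma$. By (iv), $h(\sigma)=0$, so $\sigma=\Sigma\gamma'$ and $\gamma\equiv\pm n\gamma'$ modulo $n\omega$. Thus $\gamma\in n\Gamma$. Conversely $i(n\gamma)=i[n]\gamma=0$.
\end{proof}

\section{The function $q$ and proof of Theorem \ref{thm:class} for $k=2,4$}
\label{sec:q}

\subsection*{Definition of $q$ for $k\neq 2,4$}

By Lemma \ref{lem:ext}, the formula
\[
r_n(\partial\rho)=\frac{\lambda(\rho)}{2n}=\frac{h(\mu(\rho))}{2n^2}
\]
defines a homomorphism $r_n:K_k^n\to\QZ$ with kernel $i_*\Gamma$. Its image has order $2n$ for even $n$ and order $n$ for odd $n$.

Consider the maps $P^{m+1}(n)\to P^{m+1}(nl)$ of degree $l$ on the bottom cell and degree $1$ on the top cell. The telescope $M$ of such maps $P^{m+1}(2!)\to P^{m+1}(3!)\to\cdots$ is a Moore space for $\QZ$. Since $\QZ\otimes\Z_2=0$, the fact $(\ast)$ gives $[L,M]=H_m(L)^\vee$. In particular $x_n$ is a map $P^{m+1}(n)\to M$. There is a pinch map $p:M\to S^{m+1}$, and $px=\beta x$ for every $x:L\to M$.

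Let $K_k^\infty$ be the kernel of $p_*$ on $\pi_{2m}(M)$. It is the direct limit of the groups $K_k^{n!}$. The $r_n$ are compatible by \eqref{eq:nat}, and $i_*\Gamma$ dies in the limit because $\Gamma$ is finite. So we obtain an isomorphism
\[
r:K_k^\infty\to\QZ .
\]
By \eqref{eq:nat}, the self-map $-1$ of $M$ acts as the identity on $K_k^\infty$.

Let $\gamma\in\pi_{2m-1}(S^m)$ with $n\gamma=0$. Regard $\gamma$ as an element of $\pi_{2m}(D^{m+1},S^m)$ and compose it with the characteristic map of the top cell of $P=P^{m+1}(n)$. The resulting element of $\pi_{2m}(P,S^m)$ has boundary $n\gamma=0$. So it lifts to $f_\gamma\in\pi_{2m}(P)$, uniquely modulo $i_*\Gamma$, and with the appropriate sign convention $pf_\gamma=\Sigma\gamma$.

The element $\tilde\gamma=x_nf_\gamma\in\pi_{2m}(M)$ is independent of $n$ and additive in $\gamma$. Since $\gamma$ is a suspension, the self-map $-1$ of $M$ sends $\tilde\gamma$ to $-\tilde\gamma$.

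For $\gamma=[\iota_m,\iota_m]$, the element of $\pi_{2m}(P,S^m)$ above is $n$ times the relative Whitehead product of the two cells. That product has order $2n$ by Sasao \cite{Sasao63}. So $f_\gamma\in K_k^n$ is not in $i_*\Gamma$, and $r(\tilde\gamma)=1/2=\chi(\gamma)$.

Every element of $\pi_{2m}(M)$ has the form $w+\tilde\gamma$ with $w\in K_k^\infty$. Moreover $\tilde\gamma\in K_k^\infty$ only for $\gamma=0$ or $[\iota_m,\iota_m]$. Hence $r$ extends to a homomorphism
\[
r:\pi_{2m}(M)\to\QZ,\qquad r(w+\tilde\gamma)=r(w)+\chi(\gamma).
\]
For any $f\in\pi_{2m}(L)$ and $x\in H_m(L)^\vee$ define $q_f(x)=r(xf)$. This is additive in $f$ and natural in $L$, and it vanishes for $f\in I(L)$. The action of $-1$ on $\pi_{2m}(M)$ shows that
\begin{equation}\label{eq:defect}
q_f(x)-q_f(-x)=\kappa\,\Theta_f(\beta x).
\end{equation}

\subsection*{Definition of $q$ for $k=2,4$}

Let $N$ be one of the integers in the definition of a $k$-system, so that $N\mid N_0$. Put $P=P^{m+1}(N)$. For $\rho\in E_N$ put
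\[
r(\partial\rho)=\frac{\lambda(\rho)+\Sigma^\infty\mu(\rho)}{2N}\in\QZ .
\]
For $\rho=j\sigma$ the right side is $(h(\sigma)+\Sigma^\infty\sigma)/2$, which vanishes by \eqref{eq:toda}. So $r$ is a homomorphism on $K_k^N$, and $r(i\gamma_0)=\pm 1/N$. Fix an extension $r:\pi_{2m}(P)\to\QZ$.

Let $X_f$ be a Poincar\'e complex and take the $N$ determined by $k$ and $\theta$. For $x\in\Hom(H,\Z_N)$, choose $\bar x:L\to P$ inducing $x$ and put $q(x)=q_f(x)=r(\bar xf)$.

By $(\ast)$, \eqref{eq:shear} and $\omega=0$, another choice changes $\bar xf$ by a sum of elements $i\eta_m\theta(z)$. These vanish if $\theta=0$ or $k=4$. Otherwise $N=6$ and $r(i\eta_3^3)=r(6i\gamma_0)=0$. Thus $q$ is well defined.

\begin{lemma}\label{lem:polar}
In both cases $q_f$ refines $b_f$.
\end{lemma}
\begin{proof}
Represent $x,y$ by maps $\bar x,\bar y:L\to P=P^{m+1}(n)$, where $n$ is even for $k\neq 2,4$ and $n=N$ for $k=2,4$. Write $r$ also for the induced homomorphism on $\pi_{2m}(P)$. By \eqref{eq:distr},
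\[
q_f(x+y)-q_f(x)-q_f(y)=rW(w),\qquad w=(\bar x\wedge\bar y)\Delta f .
\]
On the other hand $b_f(x,y)=x_n((1\wedge p)w)$. So it suffices to show that the homomorphisms $rW$ and $x_n(1\wedge p)_*$ agree on $\pi^s_{2m+1}(P\wedge P)$.

Since $r(i\omega)=0$, both factor through $H_{2m+1}(P\wedge P)\cong\Z_n$ by \eqref{eq:Wh}. Take $f_1=\partial\rho$ with $\lambda(\rho)=1$. The second homomorphism sends $\Delta f_1$ to $1/n$ by Lemma \ref{lem:ext}(i), so $\Delta f_1$ maps to a generator of $\Z_n$. By \eqref{eq:distr} and \eqref{eq:nat},
\[
rW(\Delta f_1)=r((2\iota_P)f_1)-2r(f_1)=\frac{4-2}{2n}=\frac1n ,
\]
where $\iota_P$ is the identity of $P$. For $k=2,4$ the terms involving $\Sigma^\infty\mu$ cancel in this difference.
\end{proof}

Let $k\neq 2,4$. If $\beta x=0$, then $x$ factors through $\Z$, so the map $x:L\to M$ factors through $S^m$ and $q_f(x)=0$. Also $b_f(-,x)=0$. Hence $q_f$ is constant on the cosets of $\Ker\beta$. For a Poincar\'e complex we may therefore define $q:T\to\QZ$ by $q(\hat x)=q_f(x)$. By Lemma \ref{lem:polar} and \eqref{eq:defect}, it satisfies the conditions in the definition of a $k$-system.

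The \emph{primary part} of a $k$-system is $(H,b,\theta)$ for $k=2,4$ and $(H,b,\theta,q)$ for $k\neq 2,4$. It is preserved by orientation preserving equivalences and is additive under connected sum. Adding an element of $I(L)$ to $f$ does not change it. For $k=2,4$ the function $q$ is also preserved by orientation preserving equivalences, as is clear from its definition.

\begin{proposition}\label{prop:primary}
\begin{enumerate}
\item[(i)] Every primary part is realized by a Poincar\'e complex.
\item[(ii)] Every isomorphism between the primary parts of $X_f$ and $X_{f'}$ is induced by an equivalence $g:L\to L'$ with $f'-gf\in I(L')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The complexes
\[
(S^m\vee S^{m+1})\cup_{\pm[\iota_m,\iota_{m+1}]+\iota_{m+1}\sigma}e^{2m+1},\qquad \sigma\in\pi^s_{m-1},
\]
realize $H=\Z$ with arbitrary $\theta$. By taking connected sums we may assume that $H=T=\bigoplus\Z_{n_i}$. Put $L=\bigvee P^{m+1}(n_i)$, and let $z_i\in T$ be the element associated by $b$ to $x_{n_i}\in T^\vee$. It has order $n_i$.

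For each $i$, with $n=n_i$ and $z=z_i$, we first find $f_i\in\pi_{2m}(P^{m+1}(n))$ such that
\begin{equation}\label{eq:diag}
pf_i=\theta(z),\qquad b_{f_i}(x_n,x_n)=b(z,z),
\end{equation}
and such that $q_{f_i}(x_n)=q(z)$ when $k\neq 2,4$.

Let $k=2,4$. Since $\pi_{2m-1}(S^m)\cong\pi^s_{m-1}$ and $n\theta(z)=0$, the construction of $f_\gamma$ above gives an element with $pf_\gamma=\theta(z)$. By Lemma \ref{lem:ext}(i) and (iii), adding an element of $K_k^n$ gives \eqref{eq:diag}.

Let $k\neq 2,4$. Choose $\gamma$ with $\Sigma\gamma=\theta(z)$. Then $n\gamma$ is $0$ or $[\iota_m,\iota_m]$, and for odd $n$ we can choose $\gamma$ with $n\gamma=0$. Put $a=q(z)-\chi(\gamma)$. Then
\[
b(z,z)=q(z)+q(-z)=2q(z)-\kappa\theta(z)=2a,
\]
so $2na=0$, and
\[
0=q(nz)=nq(z)+\tbinom n2 b(z,z)=\chi(n\gamma)+n^2a .
\]
For even $n$ this gives $\chi(n\gamma)=0$, hence $n\gamma=0$. For odd $n$ it gives $na=0$. In both cases $f_\gamma$ is defined, and $a=r_n(w)$ for some $w\in K_k^n$.

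Take $f_i=w+f_\gamma$. Then $pf_i=\theta(z)$ and $q_{f_i}(x_n)=q(z)$. The second equation of \eqref{eq:diag} follows from Lemma \ref{lem:polar} and \eqref{eq:defect}.

Now add to $\sum f_i$ elements of $\pi^s_{2m+1}(P^{m+1}(n_i)\wedge P^{m+1}(n_j))$ for $i<j$. This does not change the projections $f_i$. The Hurewicz map is onto a cyclic group of order $(n_i,n_j)$, on which \eqref{eq:inj} is injective. So we can arrange that the sum $f$ satisfies $b_f(x_{n_i},x_{n_j})=b(z_i,z_j)$ for all $i,j$.

Then $D_f\beta x_{n_i}=z_i$, so $X_f$ is a Poincar\'e complex with the given $b$ and $\theta$. For $k\neq 2,4$ it also has the given $q$, since two refinements of $b$ that agree on generators are equal.

(ii) Take $g$ from Lemma \ref{lem:align} and put $v=f'-gf$. Then $D_v=0$ and $\Theta_v=0$, and $q_v=0$ when $k\neq 2,4$. The same holds for the projection of $v$ to a summand $P^{m+1}(n)$. That projection is therefore $\partial\rho$ with $\lambda(\rho)$ divisible by $n$, and by $2n$ when $k\neq 2,4$. So it lies in $i_*\Gamma$ by Lemma \ref{lem:ext}(iv), and Lemma \ref{lem:cross} applies.
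\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} for $k=2,4$]
Let $X_f$ be a Poincar\'e complex, and let $V\subset I(L)$ be generated by the elements $[x,y]\eta$. By \eqref{eq:distr} and \eqref{eq:Wh}, the map $z\mapsto z\gamma_0$ is additive modulo $V$. So every $v\in I(L)$ is congruent modulo $V$ to some $z\gamma_0$. Since $\omega=0$ and $r(i\gamma_0)=\pm 1/N$, we then have
\begin{equation}\label{eq:shift}
q_{f+v}(x)=q_f(x)\pm x(z).
\end{equation}
Two refinements of the same form on $\Hom(H,\Z_N)$ differ by a homomorphism, that is, by evaluation at an element of $H$. So Proposition \ref{prop:primary}(i) and \eqref{eq:shift} show that every $k$-system is realized.

It remains to realize an isomorphism of systems. By Proposition \ref{prop:primary}(ii) we may assume that it is the identity and that $f'=f+v$ with $v\in I(L)$. By \eqref{eq:shift}, $v\equiv N(z'\gamma_0)$ modulo $V$ for some $z'\in H$. By Lemma \ref{lem:shear} it suffices to show that $v\in I_\theta$.

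If $\theta=0$ or $k=4$, then $I_\theta=V$ and $N\gamma_0=0$, so $v\in I_\theta$.

Let $k=2$ and $\theta\neq 0$. If $\theta(x)\neq 0$, then $x\eta_3^3=x\eta_3\theta(x)+[x,x]\eta\in I_\theta$. Such elements $x$ generate $H$, and $\eta_3^3$ is a suspension. Hence $x\eta_3^3\in I_\theta$ for all $x\in H$, and consequently $V\subset I_\theta$. As $6(z'\gamma_0)=z'\eta_3^3$, we get $v\in I_\theta$.
\end{proof}

\section{The invariant $\alpha$ and proof of Theorem \ref{thm:class} for $k\neq 2,4$}
\label{sec:alpha}

In this section $k\neq 2,4$. For each subgroup $A$ of the finite group $\pi^s_{m-1}$, fix a cyclic decomposition $A=\bigoplus\Z_{n_i}\{a_i\}$ and put $M_A=\bigvee P^{m+1}(n_i)$. Let $S(A)$ be the second symmetric power of $A/2A$ if $k$ is odd, and its second exterior power if $k$ is even. The product in $S(A)$ is denoted by a dot.

\begin{lemma}\label{lem:nu}
There is a function $\nu_A:\pi_{2m}(M_A)\to S(A)$ such that
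\[
\nu_A(w+a\gamma)=\nu_A(w),\qquad \nu_A(w+[a,a']\eta)=\nu_A(w)+a\cdot a'
\]
for all $w\in\pi_{2m}(M_A)$, $a,a'\in A$ and $\gamma\in\Gamma_0$.
\end{lemma}
\begin{proof}
The group $H_{2m+2}(P^{m+1}(n_i)\wedge P^{m+1}(n_j))$ vanishes. So \eqref{eq:HM}, \eqref{eq:Wh} and Lemma \ref{lem:ext}(v) give
\[
I(M_A)=\bigoplus_i\Gamma/n_i\Gamma\ \oplus\ \bigoplus_{i<j}\Z_{n_i}\otimes\Z_{n_j}\otimes\Z_2 .
\]
By Lemma \ref{lem:sphere} there is a homomorphism $\varphi:I(M_A)\to S(A)$ with
\[
\varphi(a_i\Gamma_0)=0,\qquad \varphi(a_i\omega)=a_i\cdot a_i,\qquad \varphi([a_i,a_j]\eta)=a_i\cdot a_j\quad(i<j).
\]
The expressions $a\gamma$ and $[a,a']\eta$ are bilinear, the second is symmetric, and $[a_i,a_i]\eta=a_i\omega$. Hence $\varphi(a\gamma)=0$ for $\gamma\in\Gamma_0$, and $\varphi([a,a']\eta)=a\cdot a'$.

Choose a representative $w_0$ in each coset of $I(M_A)$ in $\pi_{2m}(M_A)$, and put $\nu_A(w_0+v)=\varphi(v)$ for $v\in I(M_A)$.
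\end{proof}

Fix such a function $\nu_A$ for each $A$. Fix also a stable map $\xi_A:M_A\to S^1$ which induces on $\pi^s_m$ the inclusion $A\subset\pi^s_{m-1}$, multiplied by a sign to be specified below. Checking on wedge summands, we have a natural exact sequence
\begin{equation}\label{eq:stable}
0\to H_m(L)\otimes\pi^s_m\to\pi^s_{2m}(L)\to\Hom(H^{m+1}(L),\pi^s_{m-1}),
\end{equation}
where the last map sends $w$ to $y\mapsto yw$.

Let $X_f$ be a Poincar\'e complex. Put $A=\theta(H)$, and choose $t:L\to M_A$ inducing $\theta$. Consider
\[
e(f,t)=\Sigma^\infty f-(1\wedge\xi_At)\Delta f\ \in\ \pi^s_{2m}(L).
\]
For $y\in H^{m+1}(L)$ we have
\[
(y\wedge\xi_At)\Delta f=\pm\theta D_f(y)=\pm yf,
\]
with a sign independent of $f$ and $y$. We choose the sign of $\xi_A$ to make it $+$. Then $e(f,t)\in H\otimes\pi^s_m$ by \eqref{eq:stable}.

The bilinear map $(x,y)\mapsto x\otimes\eta\theta(y)$ with values in $(H\otimes\pi^s_m)/R_\theta$ is killed by $2$. It is symmetric, and it is alternating when $k$ is even. It vanishes when $\theta(y)=0$, hence also when $\theta(x)=0$. So it defines a homomorphism
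\[
\Psi:S(A)\to(H\otimes\pi^s_m)/R_\theta,\qquad \Psi(\theta(x)\cdot\theta(y))=x\otimes\eta\theta(y).
\]
We define
\begin{equation}\label{eq:alpha}
\alpha(f)=e(f,t)+\Psi\big(\nu_A(tf)\big)\ \in\ (H\otimes\pi^s_m)/R_\theta .
\end{equation}
If $\theta=0$, then $M_A$ is a point and $\alpha(f)=\Sigma^\infty f$.

\begin{lemma}\label{lem:alpha}
The element $\alpha(f)$ is independent of $t$, and it is preserved by orientation preserving homotopy equivalences.
\end{lemma}
\begin{proof}
By $(\ast)$ it suffices to replace $t$ by $t+a\eta_m y$. Put $z=D_f(y)$. The first term of \eqref{eq:alpha} changes by
\[
(1\wedge\xi_Aa\eta y)\Delta f=z\otimes\eta a,
\]
where signs are irrelevant since $2\eta=0$.

By \eqref{eq:shear}, $tf$ changes by $a\eta_m\theta(z)+[\theta(z),a]\eta$. Since $\eta_m\theta(z)\in\Gamma_0$, the element $\nu_A(tf)$ changes by $\theta(z)\cdot a$. So the second term of \eqref{eq:alpha} also changes by $z\otimes\eta a$, and the two changes cancel.

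If $g:L\to L'$ is an equivalence, then computing $\alpha(gf)$ with $tg^{-1}$ gives $\alpha(gf)=g_*\alpha(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} for $k\neq 2,4$]
Let $X_f$ be a Poincar\'e complex. By Lemma \ref{lem:sphere} there is a homomorphism
\[
s:H\otimes\pi^s_m\to I(L),\qquad s(x\otimes\Sigma^\infty\gamma)=x\gamma\quad(\gamma\in\Gamma_0).
\]
Its values are suspensions, so $\Delta s(u)=0$. Also $\Sigma^\infty s(u)=u$, and adding $ts(u)$ to $tf$ does not change $\nu_A(tf)$. Hence
\begin{equation}\label{eq:alphashift}
\alpha(f+s(u))=\alpha(f)+u .
\end{equation}
Together with Proposition \ref{prop:primary}(i), this shows that every $k$-system is realized.

Since $\eta_m\theta(y)\in\Gamma_0$, the definition of $I_\theta$ gives
\begin{equation}\label{eq:cong}
s(x\otimes\eta\theta(y))=x\eta_m\theta(y)\equiv[x,y]\eta\pmod{I_\theta}.
\end{equation}
As $x\omega=[x,x]\eta$, it follows that $I(L)=\operatorname{Im}s+I_\theta$. The right side of \eqref{eq:cong} is symmetric in $x,y$ and of order at most $2$. For even $k$ it vanishes when $x=y$. Therefore $s(R_\theta)\subset I_\theta$.

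Orientation preserving equivalences induce isomorphisms of systems, by Section \ref{sec:q} and Lemma \ref{lem:alpha}. Conversely, let an isomorphism $\mathcal S(X_f)\to\mathcal S(X_{f'})$ be given. By Proposition \ref{prop:primary}(ii) we may assume that it is the identity and that $f'-f\in I(L)$. By Lemma \ref{lem:shear} we may further assume that $f'=f+s(u)$.

Since $\alpha(f')=\alpha(f)$, formula \eqref{eq:alphashift} gives $u\in R_\theta$. Thus $s(u)\in I_\theta$, and Lemma \ref{lem:shear} provides the required equivalence.
\end{proof}

\begin{remark}\label{rem:example}
Let $k=5$ and $L=S^9\vee S^{10}$. With Toda's element $\varepsilon_{10}\in\pi_{18}(S^{10})$, put
\[
f=[\iota_9,\iota_{10}]+\iota_{10}\varepsilon_{10},\qquad f'=f+\iota_9\omega .
\]
Then $X_f$ and $X_{f'}$ have the same primary part, and $\Sigma f=\Sigma f'$. Here $R_\theta=0$. By \eqref{eq:alphashift} and \eqref{eq:cong}, $\alpha(f')-\alpha(f)=\eta\varepsilon$, which is nonzero in $\pi^s_9\cong\Z_2^3$ \cite{Toda}. The automorphisms of $H=\Z$ act trivially on this group, so the two systems are not isomorphic. The map $(-\iota_9)\vee\iota_{10}$ sends $f$ to $-f$, so $X_f$ has an orientation reversing self-equivalence. Hence $X_f$ and $X_{f'}$ are not homotopy equivalent.
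\end{remark}

\section{Proof of Theorem \ref{thm:fibration}}
\label{sec:fib}

We first show that orthogonal decompositions are realized by connected sums.

\begin{lemma}\label{lem:split}
Let $X$ be a Poincar\'e complex with $H=H_1\oplus H_2$, where the torsion subgroups of $H_1$ and $H_2$ are orthogonal. Then $X\simeq X_1\# X_2$, where the primary part of $X_i$ is the restriction of that of $X$ to $H_i$.
\end{lemma}
\begin{proof}
Realize the two restrictions by $f_i\in\pi_{2m}(L_i)$. By Proposition \ref{prop:primary}(ii),
\[
X\simeq(L_1\vee L_2)\cup_{f_1+f_2+v}e^{2m+1},\qquad v\in I(L_1\vee L_2).
\]
Now $v$ is a sum of elements of $I(L_1)$, elements of $I(L_2)$, and products $[x,y]\eta$ with $x\in H_1$, $y\in H_2$. Modulo $I_\theta$, such a product equals $x\eta_m\theta(y)\in I(L_1)$. By Lemma \ref{lem:shear} we may therefore take $v=v_1+v_2$ with $v_i\in I(L_i)$. Put $X_i=X_{f_i+v_i}$.
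\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
We prove (ii) first. Write $X=L\cup_fe^{2m+1}$.

``$\Rightarrow$'' Let $\pi:X\to S^{m+1}$ have homotopy fibre $S^m$. By the Gysin sequence, $H$ is cyclic and $y=\pi|_L$ generates $H^{m+1}(L)$. Since $y$ extends over $X$, we have $yf=0$, so $\theta=0$.

If $H$ has finite order $n$, identify $L$ with $P^{m+1}(n)$ so that $y=p$. Then $\pi=\bar\rho$ for some $\rho\in E_n$ with $\partial\rho=f$. By Lemma \ref{lem:ext}(ii), $\lambda(\rho)=\pm 1$, and by Lemma \ref{lem:ext}(iii), $n$ is even if $k\neq 2,4$. The generator $z=\hat x_n$ has $b(z,z)=\pm 1/n$, and $q(z)=\pm 1/(2n)$ if $k\neq 2,4$. So $H$ is standard.

``$\Leftarrow$'' Suppose that $\theta=0$ and that $H$ is standard of order $n$, with generator $z$ as in the definition. Identify $L$ with $P^{m+1}(n)$ so that $z=\hat x_n$. Then $f=\partial\rho$, where $\lambda(\rho)\equiv\pm 1$ modulo $n$ if $k=2,4$, and modulo $2n$ otherwise. By Lemma \ref{lem:ext}(iv) we can change $\rho$ by an element $j\sigma$ so that $\lambda(\rho)=\pm 1$. Then $\bar\rho$ has homotopy fibre $S^m$.

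Suppose that $\theta=0$ and $H=\Z$. A generator $y\in H^{m+1}(L)$ extends to a map $X\to S^{m+1}$. Let $Z$ be its mapping cylinder, let $v\in H^{m+1}(Z)$ restrict to $y$, and let $x$ generate $H^m(X)$. Then $u=\delta x$ generates $H^{m+1}(Z,X)$. By Poincar\'e duality, $u\cup v=\pm\delta(x\cup y)$ generates $H^{2m+2}(Z,X)$. So $u$ is a Thom class, and the fibre is $S^m$ as in the proof of Lemma \ref{lem:ext}(ii).

We now prove (i). When $\theta=0$, reversing the orientation replaces $b$, and $q$ if $k\neq 2,4$, by their negatives. So the conditions do not depend on orientations. They are necessary by (ii) and the additivity of the primary part; a total space with $H=0$ is a homotopy sphere and contributes nothing.

Conversely, if the conditions hold, write $H$ as the direct sum of the standard subgroups and some copies of $\Z$. Repeated use of Lemma \ref{lem:split} expresses $X$ as a connected sum, and each summand is a total space by (ii).
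\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By Theorem \ref{thm:fibration}, the total spaces are the Poincar\'e complexes with $H=\Z_n$, $\theta=0$ and $q(t)=\pm t^2/(2n)$ for a suitable generator. Since $4\mid 2n$, the integer $-1$ is not a square modulo $2n$. So exactly one of the two orientations gives the sign $+$.

By Theorem \ref{thm:class}, $G_k^n$ is therefore the number of orbits of
\[
U=\{t\in\Z_n\mid t^2\equiv 1\pmod{2n}\}
\]
acting by multiplication on $\pi^s_m\otimes\Z_n$.

The condition $t\in U$ is equivalent to $t\equiv\pm 1\pmod{p^r}$ for each $p^r\|n$, with independent signs. For $p=2$ this holds because one of $t\pm 1$ is exactly divisible by $2$. Hence $G_k^n$ is the product of the numbers of orbits of $\{\pm 1\}$ on the groups $\pi^s_m\otimes\Z_{p^r}$. The element $-1$ has $|\pi^s_m\otimes\Z_{(2,p)}|$ fixed points on such a group, and the formula follows.
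\end{proof}

\end{document}
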